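\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\im}{\mathrm i}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp $L_p$-Theory of Type $1,1$-Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35S05, 47G30, 46E35}
\keywords{Type $1,1$, twisted diagonal condition of finite order, Besov and
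Lizorkin--Triebel spaces, Morrey conditions, borderline cases}

\begin{document}
\begin{abstract}
For pseudo-differential operators of type $1,1$ that fulfil H\"ormander's twisted
diagonal condition of order $\sigma$, the exact range of continuity is determined in
the Besov and Lizorkin--Triebel scales, for all $0<p,q\le\infty$ and with every
borderline case decided. In $L_p$-Sobolev spaces H\"ormander's bound $s>-\sigma$
persists for $p\ge2$, but fails for $p<2$. For a single operator the critical
smoothness is expressed by traces of the Fourier transformed symbol on the twisted
diagonal, and for $p<1$, $q\ge p$ these traces characterise continuity on $F^s_{p,q}$.
In particular the self-adjoint subclass acts on all the spaces without loss of
smoothness.
\end{abstract}
\maketitle

\section{Introduction}

Since Ching's example \cite{Chi} it has been known that an operator of type $1,1$ and
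order $0$ can be unbounded on $L_2$. Continuity for positive smoothness is due to Stein
and Meyer \cite{Ste,Mey}, and the obstruction for other values was analysed by Bourdaud
\cite{Bou} and H\"ormander \cite{H88,H89,H97}. Besov and Lizorkin--Triebel spaces were
treated by Runst \cite{Run}, Torres \cite{Tor}, Johnsen \cite{J05,J13} and later by
Park \cite{Par}.

The symbol class $S^d_{1,1}$, $d\in\R$, consists of the smooth functions on
$\Rn\times\Rn$ with
\begin{equation}
 |D^\alpha_\eta D^\beta_x a(x,\eta)|\le C_{\alpha,\beta}(1+|\eta|)^{d-|\alpha|+|\beta|}.
\end{equation}
Writing $A$ for either $B$ or $F$, the problem is to decide when there is a bounded map
\begin{equation}\label{bd}
 a(x,D)\colon A^{s+d}_{p,q}(\Rn)\to A^s_{p,q}(\Rn),\qquad s\in\R,\quad 0<p,q\le\infty .
\end{equation}

For $H^s=F^s_{2,2}$, H\"ormander showed that his \emph{twisted diagonal condition of
order} $\sigma$, recalled in \eqref{Hs} below, gives \eqref{bd} for $s>-\sigma$, and
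that this is necessary up to the endpoint. The symbols satisfying the condition for
every $\sigma$ form the self-adjoint subclass $\tilde S^d_{1,1}$. For these, Johnsen
\cite[Thms.~5.5, 5.9]{J13} obtained \eqref{bd} for all $s$ when $p,q>1$, while for
$p\le1$ and $s\le\frac np-n$ he had to replace the codomain by $A^{s'}_{p,q}$ with
$s'<s$. For finite $\sigma$ his method gave a result on the domain for $p\ge1$, at a
cost of more than $n/p$ derivatives, which he did not expect to be optimal
\cite[Rem.~5.12]{J13}. Park's results concern the two extremes: the whole class
$S^d_{1,1}$, and symbols whose partial Fourier transform vanishes in a conical
neighbourhood of the twisted diagonal.

\bigskip

The main result below, Theorem~\ref{main}, lists for each $\sigma\ge0$ all the spaces
for which the condition of order $\sigma$ implies \eqref{bd}. The threshold for $s$ is
\begin{equation}\label{sp}
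 s_p(\sigma)=
 \begin{cases}
  -\sigma, & 2\le p\le\infty,\\
  -\sigma+(\frac2p-1)\min(\sigma,\frac n2), & 1\le p\le2,\\
  \frac np-n-(\sigma-\frac n2)_+, & 0<p\le1 .
 \end{cases}
\end{equation}
In the $F$-scale one needs in addition $s>\frac nq-n-\lceil\sigma\rceil$, a restriction
which depends discontinuously on $\sigma$. The value $s=s_p(\sigma)$ is allowed in some
cases, and these are determined.

For a single operator, Theorem~\ref{single} gives a condition that is necessary and
sufficient up to the endpoint, for every $p$. In the range $p\le1$ of Johnsen's theorem
also the endpoint is settled for many spaces by Theorem~\ref{exact}. As a special case,
$\tilde S^d_{1,1}$ satisfies \eqref{bd} for all $s$, $p$, $q$; cf.\
Corollary~\ref{selfadj}.

The proofs rest on a Taylor expansion of the kernel, in the spirit of the $T(1)$ theorem
of David and Journ\'e \cite{DJ}. It turns H\"ormander's condition into finitely many
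Morrey estimates, and it reduces \eqref{bd} to bounds for a positive dyadic operator.

Section~\ref{prel} fixes the definitions. The kernel expansion and the reformulation of
H\"ormander's condition are in Section~\ref{pe}, the dyadic estimates in
Section~\ref{dy}. The theorems on \eqref{bd} and the counterexamples follow in
Section~\ref{Lp}.

\section{Preliminaries on type $1,1$-operators}\label{prel}

Below $t_+=\max(t,0)$, while $[t]$ and $\lceil t\rceil$ denote $t$ rounded down and up
to an integer. The conjugate exponent is $p'$, with $p'=\infty$ for $p\le1$. Setting
$n_p=(\frac np-n)_+$ and $\theta_p=(1-\frac2{p'})_+$, formula \eqref{sp} reads
\begin{equation}\label{sp2}
 s_p(\sigma)=n_p-\sigma+\theta_p\min(\sigma,\tfrac n2).
\end{equation}
Furthermore $\check g=\mathcal F^{-1}g$, $e_1=(1,0,\dots,0)$, and $M$ is the
Hardy--Littlewood maximal operator. Positive constants $c$, $C$ may change from line to
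line.

Fix a radial $\Psi\in C_0^\infty$ with $0\le\Psi\le1$, $\Psi=1$ for $|\xi|\le\frac54$ and
$\Psi=0$ for $|\xi|\ge\frac32$. Put $\Phi=\Psi-\Psi(2\,\cdot)$, $\Phi_0=\Psi$ and
$\Phi_k=\Phi(2^{-k}\cdot)$ for $k\ge1$. Then $\sum\Phi_k=1$, the support of $\Phi$ lies
in $\frac58\le|\xi|\le\frac32$, and
\begin{equation}\label{flat}
 \Phi_k(\xi)=1,\quad \Phi_j(\xi)=0\ \ (j\ne k)
 \qquad\text{for}\quad \tfrac34\le2^{-k}|\xi|\le\tfrac54 .
\end{equation}
For $u\in\cS'$ we write $u_k=\Phi_k(D)u$; terms with negative index are $0$.

\subsection{The operators}
On $\cS$ one has
$a(x,D)u=\OP(a)u=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta$, and this
maps $\cS$ continuously into itself. Beyond $\cS$ we use Johnsen's definition by
vanishing frequency modulation \cite{J08}. For $\psi\in C_0^\infty$ equal to $1$ near
$0$, let
\begin{equation}\label{Tm}
 T_m=\OP\bigl(\psi(2^{-m}D_x)a(x,\eta)\,\psi(2^{-m}\eta)\bigr).
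\end{equation}
Then $u\in\cS'$ is in the domain of $a(x,D)$ if, for each such $\psi$, the sequence
$T_mu$ has a limit in $\mathcal D'$ that is independent of $\psi$; this limit is
$a(x,D)u$. The domain contains $\cS$ and every $u$ with compact spectrum. For the
latter, $a(x,D)u=\OP(a(x,\eta)\beta(\eta))u$ whenever $\beta\in C_0^\infty$ equals $1$
near $\supp\hat u$; cf.\ \cite[Sect.~4]{J08}.

The statement \eqref{bd} will include that $A^{s+d}_{p,q}$ lies in this domain. All
proofs of necessity use only the norm estimate for $u\in\cS$.

\subsection{H\"ormander's conditions}
Let $\chi\in C^\infty(\Rn\times\Rn)$ be supported where $|\eta|\ge\max(1,|\xi|)$, equal
$1$ where $|\eta|\ge2\max(1,|\xi|)$, and satisfy $\chi(t\xi,t\eta)=\chi(\xi,\eta)$ for
$t\ge1$, $|\eta|\ge2$. With $\hat a=\mathcal F_{x\to\xi}a$, the part of $a$ close to the
twisted diagonal $\xi+\eta=0$ is given by
$\hat a_{\chi,\varepsilon}(\xi,\eta)=\hat a(\xi,\eta)\chi(\xi+\eta,\varepsilon\eta)$.
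The twisted diagonal condition of order $\sigma$ requires that, for all $\alpha$ and
$0<\varepsilon<1$,
\begin{equation}\label{Hs}
 \sup_{R>0,\ x\in\Rn}R^{|\alpha|-d}\Bigl(\int_{R\le|\eta|\le2R}
 |D^\alpha_\eta a_{\chi,\varepsilon}(x,\eta)|^2\,\frac{d\eta}{R^n}\Bigr)^{1/2}
 \le C_\alpha\,\varepsilon^{\sigma+n/2-|\alpha|}.
\end{equation}
For $\sigma=0$ this is no restriction. It holds for all $\sigma$ precisely when the
adjoint of $a(x,D)$ is in $\OP(S^d_{1,1})$, that is, when $a\in\tilde S^d_{1,1}$; cf.\
\cite[Ch.~9]{H97} and \cite[Thm.~2.4]{J13}.

\section{Pointwise estimates}\label{pe}

\subsection{Traces on the twisted diagonal}
To $a\in S^d_{1,1}$ we attach the temperate distributions $b_\gamma$,
$\gamma\in\N_0^n$, given by
\begin{equation}
 \langle b_\gamma,u\rangle=\int(\partial_\eta^\gamma a)(x,D)u(x)\,dx,\qquad u\in\cS .
\end{equation}
Formally $\hat b_\gamma(\xi)=(\partial^\gamma_\eta\hat a)(\xi,-\xi)$, and $b_0$ is the
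transpose of $a(x,D)$ applied to $1$. Their size will be measured by the translation
invariant norms
\[
 \|f\|_{r,j}=\sup_{x}\Bigl(2^{jn}\int_{x+[0,2^{-j}]^n}|f|^r\,dy\Bigr)^{1/r},
 \qquad \|f\|_{\infty,j}=\|f\|_\infty .
\]
If $f$ has spectrum in $B(0,2^{k+1})$, then $f=\Psi(2^{-k-1}D)f$, so H\"older's
inequality on cubes of side $2^{-k}$ gives
\begin{equation}\label{nik}
 \|f\|_\infty\le C\|f\|_{r,k}\le C2^{kn/r}\|f\|_{r,0}.
\end{equation}

\begin{defn}
For $\sigma\in\R$ and $1\le r\le\infty$, the class $S^d_{1,1}(\sigma,r)$ consists of the
$a\in S^d_{1,1}$ such that
\begin{equation}\label{TD}
 \|\Phi_k(D)b_\gamma\|_{r,j}\le C\,2^{k(d-\sigma)}2^{j(\sigma-|\gamma|)}
 \qquad\text{for}\quad|\gamma|<\sigma,\quad0\le j\le k .
\end{equation}
\end{defn}

For $\sigma\le0$ this is all of $S^d_{1,1}$. For $r=\infty$ the condition means that
$b_\gamma$ lies in the H\"older--Zygmund space $C_*^{\sigma-d}$ for $|\gamma|<\sigma$.

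Let $K_k(x,y)$ be the kernel of $2^{-kd}a(x,D)\Phi_k(D)$. With
$\omega_k(x)=2^{kn}(1+2^k|x|)^{-N}$ and $N$ arbitrary, integration by parts in $\eta$
shows that
\begin{equation}\label{Kk}
 |\partial_x^\beta K_k(x,y)|\le C_{\beta,N}2^{k|\beta|}\omega_k(x-y).
\end{equation}
Hence the moments
\begin{equation}
 \mu_{\gamma,k}(y)=\int K_k(z,y)\,(2^k(z-y))^\gamma\,dz
\end{equation}
are bounded uniformly in $k$ and $y$. Multiplication of a kernel by $(z-y)^\gamma$
amounts to applying $(\im\partial_\eta)^\gamma$ to the symbol, so Leibniz' rule yields
\begin{equation}
 \mu_{\gamma,k}=\im^{|\gamma|}2^{k(|\gamma|-d)}\sum_{\alpha\le\gamma}
 \binom\gamma\alpha(\partial^{\gamma-\alpha}\Phi_k)(-D)b_\alpha .
\end{equation}
In particular $\mu_{\gamma,k}$ has spectrum in $B(0,2^{k+1})$. The convolution kernel of
$(\partial^{\gamma-\alpha}\Phi_k)(-D)$ has $L_1$-norm $O(2^{-k|\gamma-\alpha|})$, whence
\begin{equation}\label{mub}
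 \bigl\|\mu_{\gamma,k}-\im^{|\gamma|}2^{k(|\gamma|-d)}\Phi_k(D)b_\gamma\bigr\|_{r,j}
 \le C\sum_{|\alpha|<|\gamma|}\ \sum_{|k'-k|\le1}2^{k(|\alpha|-d)}
 \|\Phi_{k'}(D)b_\alpha\|_{r,j}.
\end{equation}

For $g\in\cS$ put $K^g_{j,k}=g(2^{-j}D_x)K_k$, and let $K_{j,k}=\Phi_j(D_x)K_k$. When
$j\le k$ we abbreviate $l=k-j$.

\begin{lem}\label{taylor}
For $L,N\in\N_0$, $g\in\cS$ and $0\le j\le k$,
\begin{equation}\label{exp}
 \Bigl|K^g_{j,k}(x,y)-2^{jn}\sum_{|\gamma|<L}\frac{(-1)^{|\gamma|}}{\gamma!}
 2^{-l|\gamma|}(\partial^\gamma\check g)(2^j(x-y))\,\mu_{\gamma,k}(y)\Bigr|
 \le C2^{-lL}\omega_j(x-y),
\end{equation}
whereas for $j>k$,
\begin{equation}\label{up}
 |K_{j,k}(x,y)|\le C2^{(k-j)N}\omega_k(x-y).
\end{equation}
The constants are bounded by a seminorm of $a$, in \eqref{exp} multiplied by one of $g$.
\end{lem}

\begin{proof}
In $K^g_{j,k}(x,y)=2^{jn}\int\check g(2^j(x-z))K_k(z,y)\,dz$, expand the first factor
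about $z=y$. The Taylor polynomial gives the sum in \eqref{exp}. As $j\le k$, the
remainder is at most $C2^{-lL}(1+2^k|z-y|)^{L+N}(1+2^j|x-y|)^{-N}$, and this is
integrated by means of \eqref{Kk} with a larger $N$. For \eqref{up}, write
$K_{j,k}=2^{-2jN}g(2^{-j}D_x)(-\Delta_x)^NK_k$ with $g=|\xi|^{-2N}\Phi$, and use
\eqref{Kk} again.
\end{proof}

\subsection{Equivalent conditions}

\begin{thm}\label{equiv}
For $a\in S^d_{1,1}$, $\sigma\ge0$ and $1\le r\le\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $a\in S^d_{1,1}(\sigma,r)$;
\item[(ii)] $\|\mu_{\gamma,k}\|_{r,j}\le C2^{-l(\sigma-|\gamma|)}$ for $|\gamma|<\sigma$
and $0\le j\le k$;
\item[(iii)] $\sup_x\|K_{j,k}(x,\cdot)\|_r\le C2^{-l\sigma}2^{jn/r'}$ for $0\le j\le k$.
\end{itemize}
For $r=2$ they are equivalent to H\"ormander's condition \eqref{Hs}.
\end{thm}

\begin{proof}
If \eqref{TD} holds for the multiindices of length less than $|\gamma|$, the right-hand
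side of \eqref{mub} is $O(2^{-l(\sigma-|\gamma|)})$; for $k'<j=k$ one uses here that
$\|f\|_{r,j}\le2^n\|f\|_{r,j-1}$. So (i) and (ii) are equivalent by induction on
$|\gamma|$.

Let $L=\lceil\sigma\rceil$. Given (ii), summation of \eqref{exp} over cubes of side
$2^{-j}$ shows for every $N$ that
\begin{equation}\label{wK}
 \bigl\|(1+2^j|x-\cdot|)^NK^g_{j,k}(x,\cdot)\bigr\|_r\le C(g)\,2^{-l\sigma}2^{jn/r'},
\end{equation}
where $C(g)$ is a continuous seminorm on $\cS$. This contains (iii).

Assume (iii). Take $g\in C_0^\infty(B(e_1,\frac14))$ with $g\ge0$, $g\ne0$. Then
$\check g(z)\ne0$ for $|z|\le1$, since $e^{-\im z_1}\check g(z)$ has positive real part.
Define $g_\alpha$ by $\check g_\alpha=z^\alpha\check g$. By \eqref{flat} one has
$K^{g_\alpha}_{j,k}=g_\alpha(2^{-j}D_x)K_{j,k}$, so these kernels obey the bound in
(iii). The matrix $(\partial^\gamma\check g_\alpha(z))_{|\alpha|,|\gamma|<L}$ is
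invertible for $|z|\le1$: if $P$ is a polynomial of degree less than $L$ and
$P\check g$ vanishes to order $L$ at $z$, then $P=0$. The inverse is bounded by
compactness. Solving \eqref{exp} for the moments gives
\[
 2^{-l|\gamma|}|\mu_{\gamma,k}(y)|\le
 C2^{-jn}\sum_{|\alpha|<L}|K^{g_\alpha}_{j,k}(x,y)|+C2^{-lL}
 \qquad\text{for }|x-y|\le2^{-j},
\]
and (ii) follows by taking $L_r$-means in $y$.

Now let $r=2$, and let $K_k^\varepsilon$ be the kernel of
$2^{-kd}a_{\chi,\varepsilon}(x,D)\Phi_k(D)$. By Plancherel's formula,
\begin{equation}\label{planch}
 \|(x-\cdot)^\alpha K^\varepsilon_k(x,\cdot)\|_2=
 (2\pi)^{-n/2}2^{-kd}\|D^\alpha_\eta(a_{\chi,\varepsilon}(x,\cdot)\Phi_k)\|_2 .
\end{equation}
Note also that composition with $g(D)$ from the left multiplies $\hat a(\xi,\eta)$ by
$g(\xi+\eta)$.

Suppose \eqref{Hs} holds. For $l\le3$, (iii) follows from \eqref{exp} with $L=0$. For
$l\ge4$ take $\varepsilon=2^{3-l}$. Then $\chi(\xi+\eta,\varepsilon\eta)=1$ on the
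support of $\Phi_j(\xi+\eta)\Phi_k(\eta)$, so $K_{j,k}=\Phi_j(D_x)K^\varepsilon_k$.
Minkowski's inequality and \eqref{planch} for $\alpha=0$ give
$\|K_{j,k}(x,\cdot)\|_2\le C2^{kn/2}\varepsilon^{\sigma+n/2}$, which is (iii).

Conversely, assume (ii) and let $0<\varepsilon<1$. One has $K^\varepsilon_k=0$ unless
$\varepsilon2^k\ge\frac23$, and then $2^{j-1}<\varepsilon2^k\le2^j$ for some $j$ with
$0\le j\le k$. Fix $\beta\in C_0^\infty(\Rn\setminus\{0\})$ equal to $1$ on $\supp\Phi$;
for $k=0$ take instead $\beta\in C_0^\infty$ equal to $1$ on $\supp\Psi$. By the
properties of $\chi$, the functions $\chi(2^j\xi,\varepsilon2^k\eta)\beta(\eta)$ form a
bounded set in $C_0^\infty(\R^{2n})$. Fourier inversion in $\eta$ writes them as
$\int g_w(\xi)e^{\im w\cdot\eta}\,dw$, where each Schwartz seminorm of $g_w$ decreases
rapidly in $w$, uniformly in $\varepsilon$ and $k$. Consequently
\[
 K^\varepsilon_k(x,y)=\int K^{g_w}_{j,k}(x,y-2^{-k}w)\,dw .
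\]
Since $1+2^j|x-y|\le(1+2^j|x-y+2^{-k}w|)(1+|w|)$, it follows from \eqref{wK} that
\eqref{planch} is at most
\[
 C2^{-l\sigma}2^{j(n/2-|\alpha|)}\le C2^{k(n/2-|\alpha|)}\varepsilon^{\sigma+n/2-|\alpha|}.
\]
Only $R\ge\frac12$ contributes to \eqref{Hs}. So \eqref{Hs} results from adding the
boundedly many terms for which $\supp\Phi_k$ meets the corona $R\le|\eta|\le2R$.
\end{proof}

\section{Dyadic analysis}\label{dy}

\subsection{Function spaces}
Let $\cQ_k$, $k\ge0$, be the set of dyadic cubes $Q=x_Q+[0,2^{-k}[^{\,n}$, and let $E_k$
be the operator that replaces a function by its mean on each $Q\in\cQ_k$. For a sequence
of functions $f=(f_k)_{k\ge0}$ put
\[
 \|f\|_{\fb^s_{p,q}}=\|(2^{ks}f_k)\|_{\ell_q(L_p)},\qquad
 \|f\|_{\ff^s_{p,q}}=\|(2^{ks}f_k)\|_{L_p(\ell_q)}\quad(p<\infty),
\]
\[
 \|f\|_{\ff^s_{\infty,q}}=\sup_{j\ge0}\Bigl\|E_j\sum_{k\ge j}2^{ksq}|f_k|^q\Bigr\|_\infty^{1/q},
 \qquad \ff^s_{\infty,\infty}=\fb^s_{\infty,\infty}.
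\]
With $\fa=\fb$ or $\ff$ according as $A=B$ or $F$, the space $A^s_{p,q}$ has the
quasi-norm $\|(u_k)\|_{\fa^s_{p,q}}$. We use freely the following standard facts, cf.\
\cite{T83,T20}: the elementary embeddings, including
$A^s_{p,q}\hookrightarrow B^{s-n/p}_{\infty,\infty}$; the equivalence of
$\|u\|_{A^{s+m}_{p,q}}$ with $\sum_{|\gamma|\le m}\|D^\gamma u\|_{A^s_{p,q}}$; and the
Fatou property, that the quasi-norm is lower semicontinuous along sequences converging
in $\cS'$.

A \emph{step sequence} is a sequence $c=(c_k)$ in which $c_k$ has a constant value
$c_Q\ge0$ on each $Q\in\cQ_k$. Set $n_A=n_p$ for $A=B$ and $n_A=\max(n_p,n_q)$ for
$A=F$. Two known results on such sequences are needed.

First, by Peetre's maximal inequality (cf.\ \cite[Lem.~3.2]{Par} for
$F^s_{\infty,q}$),
\begin{equation}\label{peetre}
 \|c\|_{\fa^s_{p,q}}\le C\|u\|_{A^{s+d}_{p,q}}\qquad\text{when}\quad
 c_Q=2^{kd}\sup_Q|u_{k-1}+u_k+u_{k+1}|,\quad Q\in\cQ_k .
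\end{equation}
Secondly, if $s+L>n_A$ and $N$ is large, the almost diagonal operator
\begin{equation}\label{AD}
 (\Lambda c)_P=\sum_{k\ge0}\sum_{Q\in\cQ_k}
 \frac{\min(2^{(k-j)N},2^{(j-k)(n+L)})}{(1+2^{\min(j,k)}|x_P-x_Q|)^N}\,c_Q,
 \qquad P\in\cQ_j,
\end{equation}
is bounded on the step sequences in $\fa^s_{p,q}$. This is the theorem of Frazier and
Jawerth \cite[Thm.~3.3, Sects.~5, 12]{FJ}, whose coefficients are $|Q|^{1/2}c_Q$; see
\cite[Ch.~3]{YSY} for a treatment including the Besov case.

\subsection{A positive operator}
For functions $w_k\ge0$ and a step sequence $c$, let
\begin{equation}
 (H_wc)_j=\sum_{k\ge j}E_j(w_kc_k).
\end{equation}
The main hypothesis on the weights will be that, for some $\tau>0$ and $1\le r\le\infty$,
\begin{equation}\label{w}
 \|w_k\|_{r,j}\le2^{-\tau(k-j)}\qquad\text{for }0\le j\le k .
\end{equation}
It is essential that $q$ does not enter part (a) of the next lemma. The reason is that
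\eqref{w}, being required at all scales, implies a Carleson condition.

\begin{lem}\label{hardy}
Write $\kappa=n(\frac1p-\frac1{r'})_+$. The operator $H_w$ is bounded on the step
sequences in $\fa^s_{p,q}$, uniformly in $w$, in each of the following cases:
\begin{itemize}
\item[(a)] \eqref{w} holds and $s>\kappa-\tau$.
\item[(b)] \eqref{w} holds with $\tau>n/r$, and $s=\kappa-\tau$; moreover
$q\le\min(1,p)$ if $A=B$, while $p\le1$, $p<r'$ if $A=F$.
\item[(c)] $\|w_k\|_\infty\le(1+k)^{-1/\min(p,q)}$ and $s=n_p$; moreover $q\le p\le1$ if
$A=B$, while $p<1$, $p\le q$ if $A=F$.
\end{itemize}
\end{lem}

\begin{proof}
A cube in $\cQ_j$ consists of $2^{ln}$ cubes of $\cQ_k$. So for $0<t\le r'$, H\"older's
inequality and $\ell_t\hookrightarrow\ell_{r'}$ give
\begin{equation}\label{hold}
 E_j(w_kc_k)\le2^{ln(1/t-1/r')}(E_jw_k^r)^{1/r}(E_jc_k^t)^{1/t},
\end{equation}
with suprema for infinite exponents. The choice $t=\min(p,r')$ yields
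\begin{equation}\label{block}
 \|E_j(w_kc_k)\|_p\le2^{l\kappa}\|w_k\|_{r,j}\|c_k\|_p .
\end{equation}

\emph{The Besov cases.} In (a), \eqref{block} gives
$2^{js}\|E_j(w_kc_k)\|_p\le2^{-l(s+\tau-\kappa)}2^{ks}\|c_k\|_p$, which can be summed
over $l$. In (b) put $\delta=\tau-n/r>0$. As $\|w_k\|_{r,j}\le2^{jn/r}2^{-\tau k}$,
\[
 2^{j(s+\delta)}\|E_j(w_kc_k)\|_p\le2^{ks}\|c_k\|_p .
\]
Hence $H_w$ maps $\fb^s_{p,\min(1,p)}$ into $\fb^{s+\delta}_{p,\infty}$, which suffices.
In (c), $\|\cdot\|_p^q$ is subadditive, so \eqref{block} with $r=\infty$ gives
\[
 \|H_wc\|^q_{\fb^s_{p,q}}\le\sum_k\sum_{j\le k}(1+k)^{-1}2^{ksq}\|c_k\|_p^q
 =\|c\|^q_{\fb^s_{p,q}}.
\]

For $A=F$ let $G=\sup_k2^{ks}c_k$. Since $\|G\|_p\le\|c\|_{\ff^s_{p,q}}$, it is enough to
estimate $H_wc$ by $\|G\|_p$.

\emph{Case} (a) \emph{for} $A=F$. We may decrease $q$ so that $q<\min(1,p)$. We may also
assume $r<\infty$, because \eqref{w} persists when $r$ is decreased and the inequality
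for $s$ is strict. Choose $t\le r'$, with $t<p$ if $p<\infty$, such that
$\epsilon=s+\tau-n(\frac1t-\frac1{r'})>0$. Fix $l\ge0$ and put
\[
 G_j=(E_jG^t)^{1/t},\qquad \beta_j=2^{\tau l}(E_jw_{j+l}^r)^{1/r}.
\]
These are step sequences, and $2^{js}E_j(w_{j+l}c_{j+l})\le2^{-\epsilon l}\beta_jG_j$ by
\eqref{hold}. So it remains to show, uniformly in $l$, that
\begin{equation}\label{bG}
 \|(\beta_jG_j)\|_{\ff^0_{p,q}}\le C\|G\|_p .
\end{equation}
For $i\le j$, Jensen's inequality and \eqref{w} give
$E_i\beta_j^q\le2^{\tau lq}(E_iw^r_{j+l})^{q/r}\le2^{-\tau q(j-i)}$. Therefore
\begin{equation}\label{carl}
 \sum_{P\subset R}\beta_P^q|P|\le C|R|\qquad\text{for every }R\in\textstyle\bigcup_i\cQ_i .
\end{equation}
For $p=\infty$ this proves \eqref{bG}. Let $p<\infty$. By applying \eqref{carl} to the
maximal cubes for each level, one gets Carleson's inequality
$\sum_P\beta_P^q|P|\lambda_P\le C\int\sup_P\lambda_P1_P\,dx$ for all $\lambda_P\ge0$.
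For $g\ge0$ of norm $1$ in $L_{(p/q)'}$, take $\lambda_P=G_P^q|P|^{-1}\int_Pg$. Then
\[
 \int g\sum_j(\beta_jG_j)^q\,dx\le C\int(MG^t)^{q/t}\,Mg\,dx\le C\|G\|_p^q
\]
by H\"older's inequality and the maximal theorem. This is \eqref{bG}.

\emph{Cases} (b), (c) \emph{for} $A=F$. For $R\in\cQ_i$ define the step sequence $e^R$ by
$e^R_k=2^{-ks}1_R$ for $k\ge i$ and $e^R_k=0$ for $k<i$. For $m\in\Z$ let $\mathcal R_m$
consist of the maximal cubes among those with $|Q|^{-s/n}c_Q>2^m$. They partition the
set $\{G>2^m\}$, and
\[
 c\le\sum_m\sum_{R\in\mathcal R_m}2^{m+1}e^R,\qquad
 \sum_m\sum_{R\in\mathcal R_m}2^{mp}|R|\le C\|G\|_p^p .
\]
Thus it suffices to prove $\|H_we^R\|^p\le C|R|$ in a space that is embedded in
$\ff^s_{p,q}$ and for which $\|\cdot\|^p$ is subadditive.

In (b) we use $\fb^{s+\delta}_{p,\infty}$, where now $s+\delta=\frac np-n$. If
$P\in\cQ_j$ meets $R$, then $|P\cap R|=2^{-n\max(i,j)}$. As $s+\tau=\kappa>0$,
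\[
 \sum_{k\ge j}\int_Pw_ke^R_k\,dx\le|P\cap R|^{1/r'}\sum_{k\ge\max(i,j)}2^{-k\kappa}
 \le C|P\cap R|^{1/p}.
\]
Hence $\|(H_we^R)_j\|_p^p\le C2^{-jn(1-p)}|R|$, as required.

In (c) we use $\ff^s_{p,q}$ itself. Here $s>0$, and we may assume $q>p$, since $q=p$ is a
Besov case. For $j\ge i$ one has $2^{js}(H_we^R)_j\le C(1+j)^{-1/p}1_R$, and these
coefficients are in $\ell_q$. For $j<i$ the function $(H_we^R)_j$ is supported by a
single cube of $\cQ_j$, and $\|2^{js}(H_we^R)_j\|_p^p\le C(1+i)^{-1}|R|$. There are $i$
such terms, so the proof is complete.
\end{proof}

\subsection{Reduction to the positive operator}

\begin{prop}\label{red}
Let $a\in S^d_{1,1}$, and let $L\in\N_0$ satisfy $s+L>n_A$. Suppose for each
$|\gamma|<L$ that a positive multiple of $(|\mu_{\gamma,k}|)_k$ fulfils one of
\textup{(a)}, \textup{(b)}, \textup{(c)} in Lemma~\ref{hardy}, with $s+|\gamma|$ in place
of $s$. Then \eqref{bd} holds.
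\end{prop}

\begin{proof}
For $u\in A^{s+d}_{p,q}$ take $c$ as in \eqref{peetre}, and set
$c^\gamma_j=\sum_{k\ge j}2^{(j-k)|\gamma|}E_j(|\mu_{\gamma,k}|c_k)$.
Lemma~\ref{hardy}, applied to $(2^{-k|\gamma|}c_k)$, gives
$\|c^\gamma\|_{\fa^s_{p,q}}\le C\|c\|_{\fa^s_{p,q}}$. Since
\[
 a(x,D)u_k=2^{kd}\int K_k(\cdot,y)(u_{k-1}+u_k+u_{k+1})(y)\,dy,
\]
Lemma~\ref{taylor} shows for $x\in P\in\cQ_j$ that
\[
 \sum_k|\Phi_j(D)a(x,D)u_k(x)|\le\sum_k\int|K_{j,k}(x,y)|c_k(y)\,dy
 \le C\Bigl(\Lambda\bigl(c+\sum_{|\gamma|<L}c^\gamma\bigr)\Bigr)_P .
\]
Indeed, \eqref{up} and the remainder in \eqref{exp} give $\Lambda c$, and the other terms
are covered by the part of \eqref{AD} with $k=j$. The right-hand side has quasi-norm at
most $C\|u\|_{A^{s+d}_{p,q}}$ in $\fa^s_{p,q}$. In particular it is
$O(2^{j(n/p-s)})$, so that $Tu=\sum_ka(x,D)u_k$ converges in $\cS'$, and
$\|Tu\|_{A^s_{p,q}}\le C\|u\|_{A^{s+d}_{p,q}}$.

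It remains to show that $T_mu\to Tu$; cf.\ \eqref{Tm}. First, $A^{s+d}_{p,q}$ is embedded
in a space $X=B^{s_1+d}_{p_1,q_1}$ with $q_1<\infty$, for which the hypotheses still
hold. If only (a) is used, take $X=B^{s-\epsilon+d}_{p,1}$ with a small $\epsilon>0$.
Otherwise, for $A=B$ take the space itself. For $A=F$ use Jawerth's embedding \cite{Jaw}
\[
 F^{s+d}_{p,q}\hookrightarrow B^{s_1+d}_{p_1,p},\qquad
 s_1-\tfrac n{p_1}=s-\tfrac np,\quad p_1>p .
\]
When $p_1$ is close to $p$, the strict inequalities persist, and the $F$-cases of (b),
(c) turn into the $B$-cases.

The symbols $\psi(2^{-m}D_x)a$ are averages of translates of $a$ in $x$. They are bounded
in $S^d_{1,1}$, and their moments are $\psi(2^{-m}D)\mu_{\gamma,k}$. So they fulfil the
hypotheses uniformly in $m$. As the multipliers $\psi(2^{-m}D)$ are uniformly bounded on
$X$, the first part of the proof shows that the $T_m$ are uniformly bounded
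$X\to B^{s_1}_{p_1,q_1}$. Finally $T_mu\to a(x,D)u=Tu$ in $\mathcal D'$ for the $u\in X$
with compact spectrum. These are dense in $X$ because $q_1<\infty$, so the convergence
extends to $X$, for every $\psi$.
\end{proof}

\section{$L_p$-estimates}\label{Lp}

\subsection{Conditions for a single operator}
The next theorem is the $L_p$-counterpart of H\"ormander's results in
\cite[Thms.~9.3.5, 9.3.7]{H97}. It involves the restriction
\begin{equation}\label{qc}
 s>\tfrac nq-n-\lceil\sigma\rceil\qquad\text{in case }A=F .
\end{equation}

\begin{thm}\label{single}
Let $a\in S^d_{1,1}$ and $0<p,q\le\infty$.
\begin{itemize}
\item[(i)] If \eqref{bd} holds, then $a\in S^d_{1,1}(n_p-s,p')$.
\item[(ii)] If $a\in S^d_{1,1}(\sigma,p')$ for some $\sigma\ge0$, then \eqref{bd} holds
for all $s>n_p-\sigma$ satisfying \eqref{qc}.
\end{itemize}
Hence for $A=B$, and for $A=F$ with $q\ge\min(1,p)$, the values of $s$ for which
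\eqref{bd} holds form an interval, unbounded above, with left endpoint
$n_p-\sup\{\,\sigma\mid a\in S^d_{1,1}(\sigma,p')\,\}$.
\end{thm}

\begin{proof}
In (i) we may assume $\sigma:=n_p-s>0$, and we verify Theorem~\ref{equiv}(iii). Recall
that $\|\Phi_j(D)v\|_\infty\le C2^{j(n/p-s)}\|v\|_{A^s_{p,q}}$. For $p\ge1$ and
$f\in\cS$ one has $\|\Phi_k(D)f\|_{A^{s+d}_{p,q}}\le C2^{k(s+d)}\|f\|_p$, so
\[
 \Bigl|\int K_{j,k}(x,y)f(y)\,dy\Bigr|\le C2^{ls}2^{jn/p}\|f\|_p ,
\]
and the claim follows by duality. For $p\le1$ we use that
$K_k(\cdot,y)=2^{-kd}a(x,D)\check\Phi_k(\cdot-y)$, whence
\begin{equation}\label{test}
 \|K_k(\cdot,y)\|_{A^s_{p,q}}\le C2^{-kd}\|\check\Phi_k\|_{A^{s+d}_{p,q}}\le C2^{-k\sigma}.
\end{equation}
This gives $|K_{j,k}|\le C2^{jn}2^{-l\sigma}$, as claimed.

For (ii), apply Proposition~\ref{red} with $L=\lceil\sigma\rceil$. By
Theorem~\ref{equiv}(ii), case (a) holds with $r=p'$, $\tau=\sigma-|\gamma|$ and
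$\kappa=n_p$. Lastly, \eqref{qc} follows from $s>n_p-\sigma$ when $q\ge\min(1,p)$.
\end{proof}

This removes the loss of smoothness in \cite[Thm.~5.9]{J13}, as well as the restrictions
on $q$ for the self-adjoint subclass in \cite[Thms.~5.4, 5.5]{J13}. It also provides a
converse.

\begin{cor}\label{selfadj}
For $a\in S^d_{1,1}$ the following are equivalent:
\begin{itemize}
\item[(i)] $a\in\tilde S^d_{1,1}$;
\item[(ii)] each $b_\gamma$ is a smooth function, bounded along with all its derivatives;
\item[(iii)] \eqref{bd} holds in both scales for all $s\in\R$ and $0<p,q\le\infty$;
\item[(iv)] \eqref{bd} holds for one choice of $A$, $p$, $q$ and a sequence of $s$
tending to $-\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Condition (ii) means that $\|\Phi_k(D)b_\gamma\|_\infty=O(2^{-kN})$ for all $\gamma$ and
$N$. For any fixed $r$ this is by \eqref{nik} equivalent to
$a\in\bigcap_\sigma S^d_{1,1}(\sigma,r)$. Now use Theorem~\ref{equiv} for $r=2$ and
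Theorem~\ref{single} for $r=p'$.
\end{proof}

For $p\le1$ the gap between the two parts of Theorem~\ref{single} can be closed in the
following spaces.

\begin{thm}\label{exact}
Let $A=F$, $p<1$, $p\le q\le\infty$, or let $A=B$, $q\le p\le1$. Put
$\sigma=\frac np-n-s$. Then $a\in S^d_{1,1}$ satisfies \eqref{bd} if and only if, for
all $k\ge0$,
\begin{equation}\label{log}
 \|\Phi_k(D)b_\gamma\|_\infty\le
 \begin{cases}
  C2^{k(d-\sigma)}&\text{for }|\gamma|<\sigma,\\
  C2^{k(d-\sigma)}(1+k)^{-1/\min(p,q)}&\text{for }|\gamma|=\sigma .
 \end{cases}
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda=\min(p,q)$. By Theorem~\ref{equiv}, the first line of \eqref{log} is
equivalent to $\|\mu_{\gamma,k}\|_\infty\le C2^{-k(\sigma-|\gamma|)}$ for
$|\gamma|<\sigma$. When it holds, the right-hand side of \eqref{mub} is $O(2^{-k})$ for
$|\gamma|=\sigma$, so the second line is equivalent to
\begin{equation}\label{log2}
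 \|\mu_{\gamma,k}\|_\infty\le C(1+k)^{-1/\lambda}\qquad\text{for }|\gamma|=\sigma .
\end{equation}
Sufficiency now follows from Proposition~\ref{red} with $L=([\sigma]+1)_+$, using (b)
with $r=\infty$ for $|\gamma|<\sigma$, and (c) for $|\gamma|=\sigma$.

Conversely, \eqref{bd} implies the first line by Theorem~\ref{single}. Suppose
$\sigma\in\N_0$, fix $k\ge1$ and $y$, and put
\[
 Z(z)=\sum_{|\gamma|=\sigma}\frac{(-1)^{\sigma}}{\gamma!}\mu_{\gamma,k}(y)\,
 \partial^\gamma\check\Phi(z),\qquad
 Z_j(z)=2^{l\sigma-jn}K_{j,k}(y+2^{-j}z,y).
\]
By \eqref{exp} with $L=\sigma+1$ one has $|Z_j-Z|\le C(2^{-j}+2^{j-k})$ for
$1\le j\le k$. Let $\Omega=\{\frac12<|z|\le1\}$. As the sets $y+2^{-j}\Omega$ are
disjoint, \eqref{test} yields in both scales that
\[
 \sum_{j=1}^k\|Z_j\|^\lambda_{L_p(\Omega)}
 =2^{k\sigma\lambda}\sum_{j=1}^k\|2^{js}K_{j,k}(\cdot,y)\|^\lambda_{L_p(y+2^{-j}\Omega)}\le C .
\]
Hence $k\|Z\|^\lambda_{L_p(\Omega)}\le C$. The functions $\partial^\gamma\check\Phi$ are
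real analytic and linearly independent, so they remain independent on $\Omega$. Thus
$|\mu_{\gamma,k}(y)|\le C\|Z\|_{L_p(\Omega)}$, which proves \eqref{log2}.
\end{proof}

\subsection{Counterexamples}
The borderline cases will depend on the condition
\begin{equation}\label{E}
 q\le\min(1,p)\quad\text{if }A=B,\qquad p\le1\quad\text{if }A=F .
\end{equation}
All the counterexamples come from one family of symbols, obtained by inserting variable
coefficients in Ching's construction \cite{Chi}.

\begin{prop}\label{counter}
Let $\tau\ge0$, and suppose \eqref{bd} holds for every $a\in S^d_{1,1}(\tau,2)$.
\begin{itemize}
\item[(i)] If $\tau=0$, $A=F$ and $q\le1$, then $s>\frac nq-n$.
\item[(ii)] One has $s\ge s_p(\tau)$, and equality implies both $\tau>\frac n2$ and
\eqref{E}.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a bilinear inequality.} Fix $\phi\in\cS$ with $\phi>0$, $\int\phi=1$ and
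spectrum in $B(0,\frac18)$; a multiple of $|g|^2*|g|^2$ will do if $g\in\cS\setminus\{0\}$
has a small spectrum. Put $\phi_k=2^{kn}\phi(2^k\cdot)$. Let $Y$ be the Morrey space with
norm $\|h\|_Y=\sup_{j\ge0}2^{-j\tau}\|h\|_{2,j}$. For a bounded sequence $(h_k)_{k\ge1}$
in $Y$ set
\[
 a(x,\eta)=\sum_{k\ge1}2^{k(d-\tau)}(\phi_k*h_k)(x)\,e^{-\im2^kx_1}\Phi_k(\eta).
\]
This is in $S^d_{1,1}$, as
$|\partial^\beta\phi_k*h_k|\le C2^{k(|\beta|+\tau)}\|h_k\|_Y$. By \eqref{flat},
$b_\gamma=0$ for $\gamma\ne0$, while $\Phi_0(D)b_0=0$ and
$\Phi_k(D)b_0=2^{k(d-\tau)}(\phi_k*h_k)e^{-\im2^kx_1}$ for $k\ge1$. Hence
$a\in S^d_{1,1}(\tau,2)$.

Let $v=(v_k)_{k\ge1}$ be a finite sequence in $\cS$ such that $v_k$ has spectrum in
$B(0,2^{k-3})$. Then $u=\sum2^{-kd}e^{\im2^kx_1}v_k$ satisfies
$\|u\|_{A^{s+d}_{p,q}}=\|v\|_{\fa^s_{p,q}}$ and
$a(x,D)u=\sum2^{-k\tau}(\phi_k*h_k)v_k$. For fixed $v$ this is a continuous linear
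function of $(h_k)\in\ell_\infty(Y)$ with values in $\cS$. So the Banach--Steinhaus
theorem gives
\begin{equation}\label{bil}
 \Bigl\|\sum_k2^{-k\tau}(\phi_k*h_k)v_k\Bigr\|_{A^s_{p,q}}
 \le C\sup_k\|h_k\|_Y\,\|v\|_{\fa^s_{p,q}} .
\end{equation}
Two simple facts will be used with this. For $f\ge0$, since $\phi*f=\phi*\Phi_0(D)f$,
\begin{equation}\label{pos}
 \Bigl\|\Bigl(\int_Qf\,dx\Bigr)_{Q\in\cQ_0}\Bigr\|_{\ell_p}
 \le C\|\phi*f\|_p\le C\|f\|_{A^s_{p,q}} ;
\end{equation}
and directly from the definition,
\begin{equation}\label{cube}
 \|2^{j\min(\tau,n/2)}1_P\|_Y\le1\qquad\text{for }P\in\cQ_j .
\end{equation}
Below $Q_0=[0,1[^{\,n}$.

\emph{Step 2: proof of} (i). Take $h_k=1$. For a large integer $m$ consider the
$\Z^n$-periodic functions
\[
 V=\Psi(2^{4-m}D)\sum_{z\in\Z^n}(\delta_z-\delta_{z+e_1/2}),\qquad
 U=2^{msq}|V|^q,\qquad W=\sum_{j=1}^{m-5}2^{jsq}|\Phi_j(D)V|^q .
\]
There is a $j_0$, independent of $m$, such that $|\Phi_j(D)V(x)|\ge c2^{jn}$ for
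$|x|\le c2^{-j}$ and $j_0\le j\le m-5$. With $t=q(s+n-\frac nq)$ we get, as $q\le1$,
\begin{equation}\label{UW}
 \int_{Q_0}U\,dx\le C2^{mt},\qquad\int_{Q_0}W\,dx\ge c\sum_{j=j_0}^{m-5}2^{jt}.
\end{equation}
Let $v_{(i+1)m}(x)=2^{-ims}\phi(x)V(2^{im}x)$ for $i=1,\dots,N$, and let the other $v_k$
vanish. Since $V$ has mean $0$, the $i$th function has spectrum in
$2^{im}\le|\xi|<2^{(i+1)m-3}$. So it is the only one that contributes to
$\Phi_{im+j}(D)\sum v_k$ for $1\le j\le m-5$. As $\phi$ is Lipschitz continuous,
\[
 2^{ims}\Phi_{im+j}(D)\sum_kv_k=\phi\cdot(\Phi_j(D)V)(2^{im}\cdot)+O(2^{-im}),
\]
with a constant depending on $m$ but not on $i$, $N$. Hence
\[
 \sum_j2^{jsq}\Bigl|\Phi_j(D)\sum_kv_k\Bigr|^q\ge\phi^q\sum_{i=1}^NW(2^{im}\cdot)-C_m,
 \qquad
 \sum_k2^{ksq}|v_k|^q=\phi^q\sum_{i=1}^NU(2^{im}\cdot).
\]
The map $x\mapsto2^mx$ is ergodic on $\Rn/\Z^n$. So $N^{-1}\sum_iU(2^{im}x)$ tends
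boundedly and almost everywhere to $\int_{Q_0}U$, and likewise for $W$. For $p<\infty$ we
divide the $q$th power of \eqref{bil} by $N$ and obtain in the limit
\[
 \int_{Q_0}W\,dx\le C\int_{Q_0}U\,dx,
\]
with $C$ independent of $m$. The same holds for $p=\infty$. Indeed, the mean of
$U(2^{im}\cdot)$ over a cube in $\cQ_j$ equals $\int_{Q_0}U$ if $im\ge j$, and at most one
other $i$ has $(i+1)m\ge j$; so $\|v\|^q_{\ff^s_{\infty,q}}\le CN\int_{Q_0}U+C_m$, while
on the left-hand side one can use the cube $Q_0$. By \eqref{UW}, the sums
$\sum_{j=j_0}^{m-5}2^{(j-m)t}$ are now bounded in $m$. This forces $t>0$.

The remaining steps prove (ii).

\emph{Step 3: the case $p\ge2$, or $p>1$ and $\tau=0$.} Here $s_p(\tau)=-\tau$. Take
$h_k=1$ and $v_k=2^{k\tau}\phi$. A single term in \eqref{bil} gives $1\le C2^{k(s+\tau)}$,
so $s\ge-\tau$. Let $s=-\tau$. Then $N$ terms give $N\le CN^{1/q}$, so $q\le1$.

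Given bounded functions $g_1,\dots,g_N$ and $f_1,\dots,f_N\in\cS$, insert $h_{k+i}=g_i$
and $v_{k+i}=2^{(k+i)\tau}\phi_k*f_i$ in \eqref{bil}. For $k\to\infty$ the Fatou property
yields
\begin{equation}\label{lim}
 \Bigl\|\sum_ig_if_i\Bigr\|_{A^{-\tau}_{p,q}}\le C\max_i\|g_i\|_Y\,\|(f_i)\|,
\end{equation}
with the quasi-norm of $\ell_q(L_p)$ for $A=B$ and of $L_p(\ell_q)$ for $A=F$. Fix a
smooth $\zeta\ge0$, $\zeta\ne0$, supported in the interior of $Q_0$, and put
$\zeta_P=\zeta(2^j(\cdot-x_P))$ for $P\in\cQ_j$.

Suppose $A=F$. Then $\tau>0$ by (i). Let $P_i$ run through the cubes of $\cQ_J$ in $Q_0$,
and take $g_i=2^{J\min(\tau,n/2)}1_{P_i}$, $f_i=\zeta_{P_i}$. The right-hand side of
\eqref{lim} is bounded in $J$, but the left-hand side is at least
$c2^{J\min(\tau,n/2)}$ by \eqref{pos}. This is impossible, so $A=B$ and \eqref{E} holds.

Suppose then that $\tau\le\frac n2$. Choose $P_j\in\cQ_j$, $1\le j\le J$, far apart, and
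use \eqref{lim} for the single pair
\[
 g=\sum_j2^{j\tau}1_{P_j},\qquad f=\sum_j2^{jn/p}\zeta_{P_j}.
\]
Here $\|g\|_Y\le1$ and $\|f\|_p=J^{1/p}\|\zeta\|_p$. If the distances are large enough,
then $2^{-j\tau}\|\Phi_j(D)(gf)\|_p\ge\frac12\|\Phi(D)\zeta\|_p>0$ for $1\le j\le J$. So
$J^{1/q}\le CJ^{1/p}$, which contradicts $q\le1<p$.

\emph{Step 4: the case $p<2$, $\tau>\frac n2$.} Here
$s_p(\tau)=\frac np-\frac n2-\tau$. For cubes $P_k\in\cQ_k$ with corners $x_k\in\Z^n$,
take $h_k=2^{kn/2}1_{P_k}$ and $v_k=2^{k(\tau-n/2)}\phi_k(\cdot-x_k)$. The $k$th term on
the left of \eqref{bil} is positive, and its integral over $P_k$ is independent of $k$.
Moreover $2^{ks}\|v_k\|_p=2^{k(s-s_p(\tau))}\|\phi\|_p$. So a single term and \eqref{pos}
give $s\ge s_p(\tau)$.

Let $s=s_p(\tau)$ and use $k=1,\dots,N$. The left-hand side of \eqref{bil} is at least
$cN$ if all $x_k=0$, and at least $cN^{1/p}$ if the $x_k$ are distinct. For $A=B$ the
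right-hand side is at most $CN^{1/q}$, so $q\le\min(1,p)$. For $A=F$ take $x_k=0$. Then
$2^{ks}v_k=2^{kn/p}\phi(2^k\cdot)$, and
\[
 \|(2^{ks}v_k(x))\|_{\ell_q}\le C\min(2^{Nn/p},|x|^{-n/p})(1+|x|)^{-1}.
\]
The $L_p$-norm of this is $O(N^{1/p})$, so $p\le1$.

\emph{Step 5: the remaining cases.} Now $\tau\le\frac n2$, and either $p\le1$, or
$1<p<2$ and $\tau>0$. Put $\rho=n$ in the first case and $\rho=2\tau$ in the second. Then
$2\tau\le\rho\le n$, $\rho>0$ and $s_p(\tau)=\rho(\frac1p-1)$. We assume
$s\le s_p(\tau)$ and derive a contradiction.

Take a probability measure $\nu$ with compact support $\Gamma$ such that $\nu(B(x,t))$ is
comparable to $t^{n-\rho}$ for $x\in\Gamma$, $0<t\le1$. For $\rho=n$ let $\nu=\delta_0$;
otherwise use a product of Cantor measures. By a covering argument, the
$2^{-k}$-neighbourhood $\Gamma_k$ of $\Gamma$ satisfies
\[
 |\Gamma_k|\le C2^{-k\rho},\qquad
 |\Gamma_k\cap B(x,2^{-j})|\le C2^{-jn}2^{-(k-j)\rho}\quad(0\le j\le k).
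\]
Hence $h_k=2^{k\tau}1_{\Gamma_k}$ is bounded in $Y$. Let $v_k=\phi_k*\nu$. Then
$\|v_k\|_p\le C2^{-ks_p(\tau)}$: for $p\le1$ by scaling, and for $p>1$ because
$\|v_k\|_1=1$ and $\|v_k\|_\infty\le C2^{k\rho}$. The terms
$f_k=(\phi_k*1_{\Gamma_k})v_k$ in \eqref{bil} satisfy
\[
 0\le f_k\le\phi_k*\nu,\qquad\int_{\Gamma_k}f_k\,dx\ge c,\qquad
 \|f_k\|_{A^s_{p,q}}\le C2^{k(s-s_p(\tau))}.
\]
So a subsequence converges in $\cS'$ to a measure $\nu'\ne0$ with $0\le\nu'\le\nu$. By the
Fatou property, $s=s_p(\tau)$ and $\nu'\in A^s_{p,q}$.

Put $G_j=2^{js}|\Phi_j(D)\nu'|$ for $p\le1$, and $G_j=2^{js}\phi_j*\nu'$ for $p>1$. Then
\begin{equation}\label{conc}
 \|G_j\|_{L_p(\Gamma_j)}\ge c\qquad\text{for all }j\ge1 .
\end{equation}
For $p\le1$ this is seen by scaling, as $\nu'$ is a multiple of $\delta_0$. For $p>1$ it
follows from $\int_{\Gamma_j}\phi_j*\nu'\,dx\ge c$ and H\"older's inequality. On the other
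hand, $\sup_jG_j\in L_p$ if $A=F$, and $(\|G_j\|_p)\in\ell_q$ if $A=B$. For $p\le1$ this
holds by definition; for $p>1$ it holds because $s<0$ and
$\phi_j*\nu'\le C\sum_{i\le j}M(\Phi_i(D)\nu')$. Since $|\Gamma_j|\to0$, this contradicts
\eqref{conc} unless $A=B$ and $q=\infty$. In that case \eqref{bil} shows that
$f_1+\dots+f_N$ is bounded in $B^s_{p,\infty}$, whereas its quasi-norm is at least $cN$ by
\eqref{pos}.
\end{proof}

\subsection{The exact range under H\"ormander's condition}
The main result can now be deduced.

\begin{thm}\label{main}
Let $\sigma\ge0$, $d,s\in\R$ and $0<p,q\le\infty$. In order that
\[
 a(x,D)\colon A^{s+d}_{p,q}(\Rn)\to A^s_{p,q}(\Rn)
\]
be bounded for every $a\in S^d_{1,1}$ fulfilling the twisted diagonal condition
\eqref{Hs} of order $\sigma$, it is necessary and sufficient that \eqref{qc} holds
together with one of the following:
\begin{itemize}
\item[(I)] $s>s_p(\sigma)$;
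\item[(II)] $s=s_p(\sigma)$, $p<2$, the number $\sigma-\frac n2$ is positive and not an
integer, and \eqref{E} holds;
\item[(III)] $s=s_p(\sigma)$, $p\ge2$, $n=1$, $\sigma-[\sigma]>\frac12$, $A=B$ and
$q\le1$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{equiv} the symbols in question are those of $S^d_{1,1}(\sigma,2)$.

For sufficiency we use Proposition~\ref{red} with $L=\lceil\sigma\rceil$. By \eqref{sp2}
one has $s+L>n_p$: in (I) this is clear, in (II) it holds as $\theta_p>0$, and in (III)
as $L>\sigma$. Together with \eqref{qc} this gives $s+L>n_A$.

Let $|\gamma|<L$ and $\tau=\sigma-|\gamma|>0$. Then
$\|\mu_{\gamma,k}\|_{2,j}\le C2^{-l\tau}$. By \eqref{nik} and the boundedness of the
moments, also $\|\mu_{\gamma,k}\|_\infty\le C2^{-k(\tau-n/2)_+}$. So H\"older's inequality
gives for $1\le r<\infty$ that
\[
 \|\mu_{\gamma,k}\|_{r,j}\le C2^{-l\tau_r},\qquad
 \tau_r=\tau-(1-\tfrac2r)_+\min(\tau,\tfrac n2)>0 .
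\]
Taking $r=p'$ for $p>1$, and $r$ sufficiently large for $p\le1$, we see that case (a) of
Lemma~\ref{hardy} applies whenever $s+|\gamma|>s_p(\tau)$. Now
\[
 s+|\gamma|-s_p(\tau)=s-s_p(\sigma)
 +\theta_p\bigl(\min(\sigma,\tfrac n2)-\min(\tau,\tfrac n2)\bigr).
\]
This is positive in (I), and in (II) when $\tau<\frac n2$. In all other cases the
assumptions give $\tau>\frac n2$ and
$s+|\gamma|=s_p(\tau)=n(\frac1p-\frac12)_+-\tau$, so that (b) applies with $r=2$.

For necessity, let $m\in\N_0$, $\tau=(\sigma-m)_+$ and $a\in S^{d-m}_{1,1}(\tau,2)$. For
$|\gamma|\le m$ the operator $D^\gamma a(x,D)$ has its symbol in $S^d_{1,1}$, and its
kernels are $2^{-km}D_x^\gamma K_{j,k}$, where the $K_{j,k}$ belong to $a$. On $K_{j,k}$
the derivative acts as convolution with a function of $L_1$-norm $O(2^{jm})$. So by
Theorem~\ref{equiv}(iii) the symbol is in $S^d_{1,1}(\sigma,2)$, and each
$D^\gamma a(x,D)$ satisfies \eqref{bd}. Therefore
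$\|a(x,D)u\|_{A^{s+m}_{p,q}}\le C\|u\|_{A^{s+d}_{p,q}}$ for $u\in\cS$. This is all that
was used in Proposition~\ref{counter}, which hence applies with $\tau=(\sigma-m)_+$ and
with $s+m$ in place of $s$.

For $m=0$ we get $s\ge s_p(\sigma)\ge-\sigma$, which implies \eqref{qc} if $q>1$. If
$q\le1$, then \eqref{qc} follows from $m=\lceil\sigma\rceil$. Finally let
$s=s_p(\sigma)$. Then $m=0$ gives $\sigma>\frac n2$ and \eqref{E}. If $p<2$ and
$m=\sigma-\frac n2$ were an integer, we would have $s+m=s_p(\frac n2)$, which the
proposition excludes; so (II) holds. If $p\ge2$, take $m=[\sigma]$. Then
$s+m=s_p(\sigma-[\sigma])$, so $\sigma-[\sigma]>\frac n2$. This forces $n=1$, and (III)
holds.
\end{proof}

For the classical spaces $H^s_p=F^s_{p,2}$, $C^s_*=B^s_{\infty,\infty}$ and the local
Hardy spaces $h_p=F^0_{p,2}$ the theorem reads as follows.

\begin{cor}
Let $\sigma\ge0$. The twisted diagonal condition of order $\sigma$ implies boundedness
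\begin{itemize}
\item[(i)] $H^{s+d}_p\to H^s_p$, $1<p<\infty$, if and only if
$s>-\sigma+(\frac2p-1)_+\min(\sigma,\frac n2)$;
\item[(ii)] $C_*^{s+d}\to C_*^s$ if and only if $s>-\sigma$;
\item[(iii)] $h_p\to h_p$, for $d=0$ and $0<p\le1$, if and only if
$\sigma\ge\frac np-\frac n2$, with strict inequality when $\frac np$ is an integer.
\end{itemize}
\end{cor}

\begin{rem}
For $\sigma=0$ the sufficiency in Theorem~\ref{main} is known from
\cite{Run,Tor,J05,Par}. The necessity for $\sigma=0$ is due to Park \cite{Par}, except
for $F^s_{\infty,q}$ with $q\le1$. That case was left open in \cite[Rem.~2.3]{Par} and is
covered by Proposition~\ref{counter}(i). The device in Step~2, of passing from
$L_p(\ell_q)$ to $L_q$ by superposing many independent scales, is a deterministic variant
of an idea of Christ and Seeger \cite{CS}.
\end{rem}

\begin{rem}
Parts of Corollary~\ref{selfadj} were known besides those in \cite{J13}. Bourdaud
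\cite{Bou} treated $H^s_p$, and Hounie and dos Santos Kapp \cite{HK} treated $h_p$.
Torres \cite{Tor} obtained $F^s_{p,q}$-estimates from cancellation conditions on the
adjoint. For $h_p$, Theorem~\ref{exact} corresponds to the criterion of Dafni, Lau, Picon
and Vasconcelos \cite{D1,D2} for inhomogeneous Calder\'on--Zygmund operators, which is
stated in terms of Campanato conditions and also has a logarithm in the integer case.
\end{rem}

\begin{rem}
Theorem~\ref{main} leaves no case open for the classes defined by \eqref{Hs}. For a
single operator, however, the endpoint in Theorem~\ref{single} is decided here only in
the spaces of Theorem~\ref{exact}, and for $A=F$ with $q<\min(1,p)$ the critical
smoothness is not determined in general. For $p>1$ the endpoint calls for conditions of
another kind, as one sees from the role of $BMO$ in \cite{DJ} and of the multiplier-type
spaces in M.~Meyer's criterion \cite{MMe} for singular integrals on Besov spaces.
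\end{rem}

\end{document}
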